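\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\be{\mathbf{e}}
\def\bp{\mathbf{p}}
\def\bm{\mathbf{m}}
\def\bx{\mathbf{x}}
\def\Vol{\mathrm{Vol}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof that the volume measure\\ of the Brownian sphere is a Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Gall showed that, on the Brownian sphere, the Hausdorff measure with gauge
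$r^4\log\log(1/r)$ is a deterministic multiple of the volume measure. We give a short
proof of this theorem. Besides the invariance of the Brownian sphere under re-rooting,
it uses only classical properties of Brownian motion and of the Brownian excursion.
\end{abstract}

\section{Introduction}

The Brownian sphere, or Brownian map, is the random compact metric space $\bm_\infty$
that describes the geometry of large random planar maps \cite{Uniqueness,Mie}. It is
obtained by gluing points of $[0,1]$ according to two random functions: a Brownian
excursion, which codes a tree, and a Brownian motion indexed by this tree, whose values
are called labels \cite{MM,Invent}. Lebesgue measure on $[0,1]$ thus induces a probability
measure $\Vol$ on $\bm_\infty$, called the volume measure. The Hausdorff dimension of
$\bm_\infty$ is $4$ \cite{Invent}, and Le Gall \cite{Volume} proved the following much
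finer result, in which $m^h$ stands for the Hausdorff measure with gauge $h$.

\begin{theorem}[Le Gall]
\label{main}
Let $h(r)=r^4\log\log(1/r)$ for $0<r<1/4$. There is a deterministic
$\kappa\in(0,\infty)$ such that, with probability one, the identity
$$m^h(A)=\kappa\,\Vol(A)$$
holds simultaneously for all Borel sets $A\subset\bm_\infty$.
\end{theorem}

The proof in \cite{Volume}, which is the only one we know of, has three stages. First,
all moments of the volume of a ball are estimated, by an induction over binary trees
carrying nine-dimensional Bessel processes. Next, the resulting upper and lower bounds are
combined with a decomposition of the Brownian snake at its minimum, a uniform modulus of
continuity and density theorems, to show that $m^h$ and $\Vol$ are comparable. Finally, a
zero-one law shows that $\dd m^h/\dd\Vol$ is constant. This last stage uses the description
in \cite{Invent} of the points that are glued together, and a local isometry between two
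Brownian spheres. Other estimates for the volume of balls can be found in
\cite{Acta,AFS,AKKM}, and Zhan \cite{Zhan} recently identified the exact Hausdorff
measure of SLE with its natural length by a martingale argument.

The proof given here needs none of these ingredients. It is organized around a single
random variable, the total mass $M:=m^h(\bm_\infty)$.

To see that $M>0$, we bound the time that the labels spend near their minimum. Sample
$n$ points of the tree. After multiplication by a suitable independent factor, their
labels have the form $y_i+\xi_i$, where the $\xi_i$ are i.i.d.\ Laplace variables
independent of the $y_i$. Whatever the $y_i$ are, the number of such values within distance
$1$ of the smallest one has a geometric tail. This gives an exponential moment for
the volume of a ball.

To see that $M<\infty$, we cover $[0,1]$ by intervals, and charge each interval the fourth
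power of the oscillation of the labels on it. An interval is either kept or cut into many
equal parts, whichever is cheaper. The cost of the second option is nearly deterministic,
so a small ball estimate yields a recursive inequality for the mean cost. The whole of
$[0,1]$ is covered at each step, and no exceptional set has to be treated separately.

Finally, every subtree codes a small Brownian sphere, and we observe that this sphere is a
$1$-Lipschitz image of $\bm_\infty$. It follows that $M$ dominates a convex combination of
independent copies of itself, which forces $M$ to be a constant $\kappa$. The same
observation gives $m^h\geq\kappa\,\Vol$, and these two measures have the same total mass.

Several of these ideas have a history. The geometric tail bound is a variant of a lemma of
Miller, Peng, Vladu and Xu \cite[Lemma 2.2]{MPVX} on graph clustering. It is classical that
Poisson sampling of a Brownian excursion produces a tree with exponential edge lengths (see
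\cite{Hobson}), and our random factor is a form of this fact. Recursions for the cheapest
cover come from the theory of random recursive fractals \cite{Falconer,Graf,GMW}, and small
ball estimates were used to bound Hausdorff measures by Talagrand \cite{Talagrand}, among
others. The constancy of $M$ is a degenerate case of the fixed point problem studied in
\cite{DL}. The Lipschitz map is built from the simple geodesics of \cite{Acta}, and
is suggested by the slices of \cite{Uniqueness}.

Section \ref{sec:preli} gives the definitions and states the known facts that we use. We
prove that $M>0$ in Section \ref{sec:balls} and that $M<\infty$ in Section \ref{sec:upper}.
Theorem \ref{main} is deduced in Section \ref{sec:main}.

\section{Preliminaries}
\label{sec:preli}

\subsection{Brownian labels}

For a continuous real function $f$ on an interval, we write
$\osc_J f=\max_J f-\min_J f$ and
$$\check f(s,t)=\min_{[s\wedge t,s\vee t]}f,\qquad d_f(s,t)=f(s)+f(t)-2\check f(s,t).$$
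The pseudo-distance $d_f$ defines a real tree, the tree coded by $f$.

Let $\zeta$ be either a normalized Brownian excursion on $[0,1]$ or a linear Brownian motion
on $\R_+$ started from $0$. The \emph{label process driven by $\zeta$} is the process $X$
which, conditionally on $\zeta$, is centered Gaussian with $X_0=0$ and
$$\E[(X_s-X_t)^2\mid\zeta]=d_\zeta(s,t).$$
In other words, $X$ is Brownian motion indexed by the tree coded by $\zeta$. We take the
usual continuous version, for which a.s.\ $X_s=X_t$ whenever $d_\zeta(s,t)=0$.

For an interval $I=[a,b]$ of length $|I|>0$, we rescale driving functions and label
functions by setting
$$\zeta^I_t=|I|^{-1/2}(\zeta_{a+|I|t}-\zeta_a),\qquad
X^I_t=|I|^{-1/4}(X_{a+|I|t}-X_a),\qquad t\in[0,1].$$
The next two properties hold conditionally on $\zeta$, so the times involved may depend on
$\zeta$.
\begin{itemize}
\item[(P1)] $X^I$ is distributed as the label process driven by $\zeta^I$.
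\item[(P2)] If $a\leq b\leq c$ and $\check\zeta(b,c)\leq\check\zeta(a,b)$, the increments of
$X$ on $[a,b]$ are independent of its increments after time $c$.
\end{itemize}
Property (P1) is clear from the definition. For (P2), note that
$\check\zeta(s,t)=\check\zeta(b,t)$ when $s\in[a,b]$ and $t\geq c$. In this range,
$d_\zeta(s,t)$ is therefore the sum of a function of $s$ and a function of $t$. Hence,
for $s,s'\in[a,b]$ and $t,t'\geq c$,
$$2\Cov(X_{s'}-X_s,X_{t'}-X_t\mid\zeta)
=d_\zeta(s,t')+d_\zeta(s',t)-d_\zeta(s,t)-d_\zeta(s',t')=0.$$

\subsection{The Brownian sphere}

From now on, $\be$ is a normalized Brownian excursion, $Z$ is the label process driven by
$\be$, and $U$ is uniform on $[0,1]$ and independent of $(\be,Z)$. We call
$I=[a,b]\subset[0,1]$ a \emph{subtree interval} if $a<b$ and $d_\be(a,b)=0$. In that case
$Z_a=Z_b$. For $s\leq t$ in such an interval, put
$$D^\circ_I(s,t)=D^\circ_I(t,s)
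=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[a,s]\cup[t,b]}Z\Big).$$
Let $D_I$ be the largest pseudo-distance on $I$ that is bounded above by $D_I^\circ$ and
vanishes at all pairs $(s,t)$ with $d_\be(s,t)=0$. This is equivalent to the usual
definition as an infimum over chains. We write $\bm_I$ for the quotient metric space and
$\bp_I:I\to\bm_I$ for the projection.

The Brownian sphere is $\bm_\infty:=\bm_{[0,1]}$. When $I=[0,1]$ we simply write
$D^\circ$, $D$ and $\bp$, and $\Vol$ is the image of Lebesgue measure under $\bp$. For a
general subtree interval $I$, the space $\bm_I$ is obtained from $(\be^I,Z^I)$ in the same
way as $\bm_\infty$ from $(\be,Z)$, except that distances are multiplied by $|I|^{1/4}$.

The pseudo-distance $|Z_s-Z_t|$ satisfies both constraints in the definition of $D$, so that
\begin{equation}
\label{D-bounds}
|Z_s-Z_t|\leq D(s,t)\leq D^\circ(s,t)\leq 2\osc_{[s,t]}Z,\qquad 0\leq s\leq t\leq 1.
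\end{equation}
In particular $\bp$ is continuous and $\bm_\infty$ is compact. Let $s_*$ be a time at which
$Z$ is minimal, and $\bx_*=\bp(s_*)$. Since $D^\circ(s_*,t)=Z_t-\min Z$, we also have
$D(s_*,t)=Z_t-\min Z$. If $B(x,r)$ denotes the closed ball with center $x$ and radius $r$,
this gives
\begin{equation}
\label{ball}
\Vol(B(\bx_*,r))=\int_0^1\mathbf{1}_{\{Z_t\leq\min Z+r\}}\,\dd t.
\end{equation}

The only theorem about the Brownian sphere that we use is its invariance under re-rooting:
as isometry classes of pointed measure metric spaces,
\begin{equation}
\label{reroot}
(\bm_\infty,D,\Vol,\bx_*)\overset{(d)}{=}(\bm_\infty,D,\Vol,\bp(U)).
\end{equation}
This standard fact, on which \cite{Volume} also relies, is \cite[Theorem 8.1]{Acta} with the
measure included; see for instance \cite[Section 3.2]{AJKM} for this form. It holds because
the left-hand side is the Gromov-Hausdorff-Prokhorov limit of rescaled random
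quadrangulations pointed at a uniform vertex \cite[Theorem 7]{Disks}.

\subsection{Two properties of the Brownian tree}

Let $U_1<\dots<U_n$ be the order statistics of $n$ independent uniform variables on $[0,1]$,
independent of $(\be,Z)$. In the tree coded by $\be$, the points corresponding to
$0,U_1,\dots,U_n$ span a binary plane tree with a root of degree one, $n$ leaves and $2n-1$
edges. Aldous' formula (\cite{Aldous}, see \cite[Section 2.6]{Trees} for our normalization)
says that, given the shape of this tree, the edge lengths $(\ell_v)$ have a density on
$(0,\infty)^{2n-1}$ proportional to
\begin{equation}
\label{aldous}
L\exp(-2L^2),\qquad\hbox{where }L=\sum_v\ell_v.
\end{equation}

The second property is the classical decomposition along the ancestral line of a uniform
point. Let $I_1,I_2,\dots$ be the closures of the connected components of
$\{t:\be_t>\check\be(t,U)\}$, ranked by decreasing length. They are subtree intervals with
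disjoint interiors.

\begin{lemma}
\label{spine}
We have $\sum_i|I_i|=1$ a.s. The pairs $(\be^{I_i},Z^{I_i})$, $i\geq1$, are independent copies
of $(\be,Z)$, and they are independent of the sequence $(|I_i|)_{i\geq1}$.
\end{lemma}

\begin{proof}
Let $\mathbf{n}$ be the It\^o measure of positive excursions, and let $\sigma$ denote the
duration. Bismut's theorem \cite[Theorem XII.4.7]{RY} says that, under
$\mathbf{n}(\dd e)\mathbf{1}_{[0,\sigma]}(u)\,\dd u$ and given $e(u)$, the paths
$e(u-\cdot)$ and $e(u+\cdot)$ are independent Brownian motions stopped at $0$. The intervals
associated with $(e,u)$ correspond to the excursions of these two paths above their running
minimum. By excursion theory, their lengths add up to $\sigma$ and, given the lengths, the
rescaled excursions are independent copies of $\be$. This remains true after conditioning on
$\{\sigma\leq1\}$, which has finite measure and is determined by the lengths. Under this
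conditioning, $(e,u)$ rescaled to unit duration is distributed as $(\be,U)$. It remains to add
the labels, using (P1), and (P2) with $c=b$.
\end{proof}

\subsection{Hausdorff measures}

With $h(0)=0$, the function $h$ is continuous and increasing on $[0,1/4)$. For a subset $A$
of a metric space, $m^h(A)$ is the increasing limit, as $\ve\downarrow0$, of the infimum of
$\sum_i h(\diam A_i)$ over countable covers of $A$ by sets of diameter less than $\ve$.
This defines a measure on Borel sets \cite[Theorem 27]{Rog}. A $1$-Lipschitz map does not
increase $m^h$. Since $h(r)=o(r)$, a $1$-Lipschitz image of a bounded interval is therefore
$m^h$-negligible. Since $h(\lambda r)/h(r)\to\lambda^4$ as $r\to0$, multiplying distances by
$\lambda$ multiplies $m^h$ by $\lambda^4$.

For a compact space, the infimum above may be restricted to finite covers, so it is an upper
semicontinuous function of the space for the Gromov-Hausdorff distance. Thus
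$M=m^h(\bm_\infty)$ is a measurable function of $(\be,Z)$. By scaling, if $I$ is a subtree
interval, $|I|^{-1}m^h(\bm_I)$ is the same function of $(\be^I,Z^I)$.

\section{An estimate for the volume of balls}
\label{sec:balls}

The lower bound on $M$ will follow from the next estimate.

\begin{proposition}
\label{exp-moment}
If $r=2^{-k}$ for some integer $k\geq2$, then
$$\E\Big[\exp\Big(\frac{\Vol(B(\bx_*,r))}{(4r)^4}\Big)\Big]\leq14.$$
\end{proposition}

We need two lemmas. A \emph{Laplace variable} is a random variable with density
$\frac12e^{-|x|}$, or equivalently with characteristic function $(1+\theta^2)^{-1}$.

\begin{lemma}
\label{laplace}
Let $n\geq2$, let $U_1,\dots,U_n$ be as above, and let $G$ be an independent Gamma variable,
with density proportional to $g^{n-3/2}e^{-g}$. Then
$$(32G)^{1/4}Z_{U_i}=y_i+\xi_i,\qquad 1\leq i\leq n,$$
where $\xi_1,\dots,\xi_n$ are independent Laplace variables, independent of the random vector
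$(y_1,\dots,y_n)$.
\end{lemma}

\begin{proof}
Condition on the shape of the tree spanned by $0,U_1,\dots,U_n$, and set
$x_v=\sqrt{8G}\,\ell_v$ for each edge $v$. By \eqref{aldous}, the density of $(x_v)$, at a
point whose coordinates have sum $S$, is proportional to
$$\int_0^\infty g^{n-3/2}e^{-g}\;g^{-(2n-1)/2}\,\frac{S}{\sqrt g}\,e^{-S^2/(4g)}\,\dd g
=\int_0^\infty \frac{S}{g^{3/2}}\,e^{-g-S^2/(4g)}\,\dd g=2\sqrt\pi\,e^{-S}.$$
So the $x_v$ are independent exponential variables with mean $1$. Given $G$ and the lengths,
the increments of $(32G)^{1/4}Z$ along the edges are independent centered Gaussian variables
with variances $\sqrt{32G}\,\ell_v=2x_v$. As $\E[e^{-\theta^2x_v}]=(1+\theta^2)^{-1}$, these
increments are independent Laplace variables given only the shape. Let $\xi_i$ be the
increment along the edge ending at the $i$-th leaf. Then $y_i$ is a sum of increments along
edges that do not end at a leaf, and the lemma follows.
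\end{proof}

\begin{lemma}
\label{ties}
Let $Y_i=y_i+\xi_i$ for $1\leq i\leq n$, where the $y_i$ are real numbers and the $\xi_i$ are
independent Laplace variables. Let $\nu$ be the number of indices $i$ such that
$Y_i\leq\min_jY_j+1$. Then $\P(\nu>k)\leq(1-e^{-1})^k$ for every integer $k\geq0$.
\end{lemma}

\begin{proof}
The density $f_i$ of $Y_i$ satisfies $f_i(x-1)\geq e^{-1}f_i(x)$, and therefore
$\P(Y_i<t-1\mid Y_i<t)\geq e^{-1}$ for every $t\in\R$. We may assume that $1\leq k<n$.
Condition on the set $H$ of indices of the $k$ smallest variables, and on the values of all
the other variables. Let $t$ be the least of these values. The $Y_i$, $i\in H$, are then
independent, each with its original law conditioned on $\{Y_i<t\}$. The event $\{\nu>k\}$
requires all of them to be at least $t-1$, which has conditional probability at most
$(1-e^{-1})^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp-moment}]
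Let $n$ be the integer $(64r^4)^{-1}$, and define $\nu$ from the variables
$Y_i=(32G)^{1/4}Z_{U_i}$. By the two lemmas,
$$\E[e^{\nu/4}]\leq\sum_{j\geq0}e^{(j+1)/4}(1-e^{-1})^j<7.$$
Let $\nu'$ be the number of indices $i$ such that $Z_{U_i}\leq\min Z+r$. On the event
$\{G\leq2n\}$ we have $(32G)^{1/4}r\leq1$, and hence $\nu'\leq\nu$. This event is independent
of $\nu'$, and has probability at least $1/2$ because $\E[G]<n$. Thus $\E[e^{\nu'/4}]\leq14$.
By \eqref{ball},
$$\E[\nu'/4\mid\be,Z]=\frac n4\,\Vol(B(\bx_*,r))=\frac{\Vol(B(\bx_*,r))}{(4r)^4},$$
and we conclude by Jensen's inequality.
\end{proof}

\begin{proposition}
\label{positive}
We have $M\geq2^{-14}$ a.s.
\end{proposition}

\begin{proof}
We use the mass distribution principle. By \eqref{reroot} and Proposition \ref{exp-moment},
$$\P\big(\Vol(B(\bp(U),2^{-k}))>2^{9}\,2^{-4k}\log k\big)\leq14\,k^{-2},\qquad k\geq2.$$
By the Borel-Cantelli lemma and monotonicity in $r$, we have a.s.\
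$\Vol(B(\bp(U),r))\leq2^{14}h(r)$ for all small $r$. By Fubini's theorem, the set
$$A_\ve=\{x\in\bm_\infty:\Vol(B(x,r))\leq2^{14}h(r)\hbox{ for all }r\in[0,\ve)\}$$
satisfies $\Vol(A_\ve)\to1$ a.s.\ as $\ve\to0$. A set of diameter $r<\ve$ that meets $A_\ve$
lies in a ball of volume at most $2^{14}h(r)$. Summing over the sets of a cover, we get
$\Vol(A_\ve)\leq2^{14}M$.
\end{proof}

\section{Finiteness of the Hausdorff measure}
\label{sec:upper}

This section is devoted to the opposite bound.

\begin{proposition}
\label{finite}
We have $M<\infty$ a.s.
\end{proposition}

In view of \eqref{D-bounds}, we look for covers of $[0,1]$ by intervals on which the labels
oscillate little. We construct them for the label process $V$ driven by a linear Brownian
motion $\beta$. The advantage is that, by (P1), $V^I$ has the law of $(V_t)_{0\leq t\leq1}$
for every deterministic interval $I$. In particular $\E[|V_t-V_s|^p]=c_p|t-s|^{p/4}$ with
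$c_p<\infty$ for every $p\geq1$, and Kolmogorov's criterion \cite[Theorem I.2.1]{RY} shows that
$$\Delta:=(\osc_{[0,1]}V)^4$$
has finite moments of all orders. We start with a small ball estimate and a law of large
numbers.

\begin{lemma}
\label{small}
There is a constant $C_1$ such that $\P(\Delta\leq C_1/n)\geq4^{-n}$ for every integer $n\geq1$.
\end{lemma}

\begin{proof}
Let $T_k$ be the hitting time of $-k$ by $\beta$, and consider the pieces
$$(V_{T_{k-1}+t}-V_{T_{k-1}})_{0\leq t\leq T_k-T_{k-1}},\qquad k\geq1.$$
Given $\beta$, they are independent by (P2), and the law of each of them depends only on the
corresponding increments of $\beta$. By the strong Markov property of $\beta$, the pieces are
thus i.i.d. Their law is invariant under a change of sign. Since
$\P(T_1\geq1)=\P(|\beta_1|\leq1)>1/2$, we can fix $K$ such that, with probability at least
$1/2$, a piece has duration at least $1$ and stays in $[-K,K]$.

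Call the $k$-th piece good if it has these two properties and if moreover
$V_{T_{k-1}}(V_{T_k}-V_{T_{k-1}})\leq0$. By symmetry, it is good with probability at least
$1/4$ given the previous pieces. If the first $n$ pieces are good, then $|V_{T_k}|\leq K$ for
all $k\leq n$ by induction, and so $|V|\leq2K$ on $[0,T_n]\supset[0,n]$. Since
$(\osc_{[0,n]}V)^4$ has the law of $n\Delta$, we may take $C_1=(4K)^4$.
\end{proof}

Let $N\geq1$ be an integer, and $J_i=[\frac{i-1}N,\frac iN]$ for $1\leq i\leq N$. For a
continuous function $f$ on $[0,1]$ and a functional $F$ of such functions, set
$$F_0(f)=(\osc_{[0,1]}f)^4,\qquad \mathcal{A}_NF(f)=\frac1N\sum_{i=1}^NF(f^{J_i}),$$
where $f^{J_i}$ is rescaled as a label function.

\begin{lemma}
\label{lln}
There is a constant $C_2$ such that, for every $N\geq1$ and every measurable $F$ with
$0\leq F\leq F_0$,
$$\E\big[\,|\mathcal{A}_NF(V)-\E[F(V)]|\,\big]\leq C_2N^{-1/8}.$$
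\end{lemma}

\begin{proof}
Each variable $\eta_i=F(V^{J_i})$ has the law of $F(V)$. By (P1), $\E[\eta_i\mid\beta]$ is a
function of $\beta^{J_i}$, so these conditional expectations are independent. For $i<j$, let
$E_{ij}$ be the event that the minimum of $\beta$ over $J_i\cup\dots\cup J_{j-1}$ is attained
in $J_i$. By the arcsine law,
$$\P(E_{ij})=\frac2\pi\arcsin\big((j-i)^{-1/2}\big)\leq(j-i)^{-1/2}.$$
Outside $E_{ij}$, (P2) shows that $\eta_i$ and $\eta_j$ are independent given $\beta$. Hence,
by H\"older's inequality,
$$\Cov(\eta_i,\eta_j)=\E[\Cov(\eta_i,\eta_j\mid\beta)]
\leq\E[\eta_i\eta_j\mathbf{1}_{E_{ij}}]\leq\E[\Delta^4]^{1/2}\,(j-i)^{-1/4}.$$
Summing over $i$ and $j$, we find that the variance of $\mathcal{A}_NF(V)$ is at most
$4\,\E[\Delta^4]^{1/2}N^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Fix $n\geq1$, and take $q=8^n$ and $N=q^8$. Starting from $F_0$, define
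$$F_{k+1}=\min(F_0,\mathcal{A}_NF_k),\qquad k\geq0.$$
By induction, the sequence $(F_k)$ is nonincreasing, and $F_k(f)=\sum_J(\osc_Jf)^4$ for some
cover of $[0,1]$ by at most $N^k$ closed intervals $J$, depending on $f$. Indeed, the factor
$1/N$ in $\mathcal{A}_N$ exactly cancels the rescaling of the fourth powers.

Let $a_k=\E[F_k(V)]$. For $k<q$, Lemma \ref{lln} and then Lemma \ref{small} give
\begin{align*}
a_{k+1}\leq\E[\min(\Delta,a_k)]+\frac{C_2}q
&=a_k-\E[(a_k-\Delta)^+]+\frac{C_2}q\\
&\leq a_k-4^{-n}\Big(a_q-\frac{C_1}n\Big)^++\frac{C_2}q,
\end{align*}
where we also used $a_k\geq a_q$. Adding these $q$ inequalities yields
$2^n(a_q-C_1/n)^+\leq\E[\Delta]+C_2$. Hence $a_q\leq C_3/n$, with $C_3$ independent of $n$.

Write $S_n=F_q(V)$ and $P_n=N^q$, and note that $\log\log P_n=O(n)$. We have found a cover
$\mathcal{J}_n$ of $[0,1]$ by at most $P_n$ intervals such that
$$\sum_{J\in\mathcal{J}_n}(\osc_JV)^4=S_n,\qquad\E[nS_n]\leq C_3.$$
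By Fatou's lemma, there is a.s.\ a subsequence along which $nS_n$ is bounded. Along this
subsequence, $\max_{J\in\mathcal{J}_n}\osc_JV\leq S_n^{1/4}\to0$. By considering separately the
cases $r\geq1/P_n$ and $r<1/P_n$, we see that $h(r)\leq(r^4+P_n^{-4})\log\log P_n$ for all
$r\in[0,1/4)$. Consequently, for every $c>0$, we have along the subsequence
\begin{equation}
\label{cover}
\sum_{J\in\mathcal{J}_n}h(c\osc_JV)\leq(c^4S_n+P_n^{-3})\log\log P_n=O(1).
\end{equation}

Finally, let $I$ be the longest interval of a positive excursion of $\beta$ that is contained
in $[0,1]$. It is determined by the zeros and the signs of $\beta$, so $\beta^I$ is a
normalized Brownian excursion. By (P1), we may assume that $(\be,Z)=(\beta^I,V^I)$. Map the
intervals $J\cap I$, $J\in\mathcal{J}_n$, to $[0,1]$ by the affine change of time, and then to
$\bm_\infty$ by $\bp$. The resulting sets cover $\bm_\infty$, and by \eqref{D-bounds} their
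diameters are at most $c\osc_JV$, with $c=2|I|^{-1/4}$. Thus \eqref{cover} gives $M<\infty$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

We compare $\bm_\infty$ with the smaller spheres $\bm_I$ by means of a deterministic lemma,
which is proved at the end of the section.

\begin{lemma}
\label{collapse}
For every subtree interval $I=[a,b]$, there is an open set $O_I\subset\bm_\infty$ such that
$\bp^{-1}(O_I)\subset(a,b)$ and $m^h(O_I)\geq m^h(\bm_I)$.
\end{lemma}

In particular $O_I\subset\bp(I)$, and intervals with disjoint interiors give disjoint sets
$O_I$.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $M$ is deterministic. With the notation of Lemma \ref{spine}, the variables
$M_i=|I_i|^{-1}m^h(\bm_{I_i})$ are independent copies of $M$, independent of the lengths
$|I_i|$. Lemma \ref{collapse} gives $M\geq\sum_i|I_i|M_i$, and hence, by convexity,
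$$e^{-M}\leq\exp\Big(-\sum_i|I_i|M_i\Big)\leq\sum_i|I_i|\,e^{-M_i}.$$
The two extreme terms have the same expectation, so both inequalities are a.s.\ equalities.
As $M<\infty$ by Proposition \ref{finite}, strict convexity forces all the $M_i$ to be equal.
Being independent, they are constant. Thus $M=\kappa$ a.s.\ for some constant
$\kappa<\infty$, and $\kappa>0$ by Proposition \ref{positive}.

Now apply Lemma \ref{spine} to each pair $(\be^{I_i},Z^{I_i})$, with new independent uniform
variables, and iterate. After $n$ steps we obtain a countable family $\mathcal{I}_n$ of subtree
intervals, with disjoint interiors and total length $1$. Each of the corresponding rescaled
pairs has the law of $(\be,Z)$, so that a.s.\ $m^h(\bm_I)=\kappa|I|$ for all $n$ and all
$I\in\mathcal{I}_n$. Moreover,
$$\E\Big[\sum_{I\in\mathcal{I}_n}|I|^2\Big]=\rho^n,\qquad
\hbox{where }\rho=\E\Big[\sum_i|I_i|^2\Big]<1,$$
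and so $\sup_{I\in\mathcal{I}_n}|I|\to0$ a.s. Fix a realization for which all these properties
hold.

Let $A\subset\bm_\infty$ be closed, and let $A^\ve$ be its $\ve$-neighborhood. Since $\bp$ is
uniformly continuous, for $n$ large we have $O_I\subset\bp(I)\subset A^\ve$ for every
$I\in\mathcal{I}_n$ that meets $\bp^{-1}(A)$. These intervals cover $\bp^{-1}(A)$ up to a set of
Lebesgue measure zero. Summing over them, we get
$$m^h(A^\ve)\geq\sum m^h(O_I)\geq\kappa\sum|I|\geq\kappa\,\Vol(A).$$
The measure $m^h$ is finite, so letting $\ve\to0$ gives $m^h(A)\geq\kappa\,\Vol(A)$. By inner
regularity of $\Vol$, this extends to all Borel sets. Both $m^h$ and $\kappa\,\Vol$ have total
mass $\kappa$, and passing to complements shows that they are equal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{collapse}]
We construct a $1$-Lipschitz map from $\bm_\infty$ onto $\bm_I$ that sends everything outside
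the subtree to a single geodesic.

For $z\in[\min_IZ,Z_a]$, let $u(z)$ and $v(z)$ be the first and the last time in $I$ at which
$Z$ equals $z$. Since $Z_a=Z_b$, we have $Z\geq z$ on $[a,u(z)]\cup[v(z),b]$. Therefore
$$D_I^\circ(u(z),v(z))=0,\qquad D_I^\circ(u(z),u(z'))\leq|z-z'|.$$
So $\gamma(z):=\bp_I(u(z))=\bp_I(v(z))$ defines a $1$-Lipschitz path in $\bm_I$, with
$\gamma(Z_a)=\bp_I(a)=\bp_I(b)$. Its range $\Gamma$ is compact, and $m^h(\Gamma)=0$. Extend
$\gamma$ to a $1$-Lipschitz function on $\R$, constant on each side of $[\min_IZ,Z_a]$, and define
$\varphi:[0,1]\to\bm_I$ by
$$\varphi(t)=\begin{cases}\bp_I(t)&\hbox{if }t\in I,\\ \gamma(Z_t)&\hbox{if }t\notin I.\end{cases}$$
We claim that the pseudo-distance $\delta(s,t):=D_I(\varphi(s),\varphi(t))$ is bounded above by
$D$. By the maximality of $D$, it suffices to check that $\delta(s,t)\leq D^\circ(s,t)$, and
that $\delta(s,t)=0$ when $d_\be(s,t)=0$.

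If $s,t\in I$, both properties follow from the definition of $D_I$, because
$D_I^\circ(s,t)\leq D^\circ(s,t)$. If $s,t\notin I$, both follow from
$\delta(s,t)\leq|Z_s-Z_t|$.

Suppose that $s\in I$ and $t\notin I$. Let $z$ be either $\check Z(a,s)$ or $\check Z(s,b)$.
In the first case $Z\geq z$ on $[u(z),s]$, and in the second case $Z\geq z$ on $[s,v(z)]$.
In both cases $D_I(\varphi(s),\gamma(z))\leq Z_s-z$, and hence
$$\delta(s,t)\leq Z_s-z+|z-Z_t|=Z_s+Z_t-2\min(z,Z_t).$$
Each of the two sets over which a minimum is taken in the definition of $D^\circ(s,t)$
contains $t$ and one of the intervals $[a,s]$ and $[s,b]$. It follows that
$\delta(s,t)\leq D^\circ(s,t)$. If moreover $d_\be(s,t)=0$, then $\be_s\leq\be_a=\be_b$,
because $a$ or $b$ lies between $s$ and $t$. As $\be\geq\be_a$ on $I$, this gives
$d_\be(a,s)=0$. Thus $Z_t=Z_s=Z_a$ and $\varphi(s)=\bp_I(a)=\gamma(Z_a)=\varphi(t)$. The claim is
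proved.

Consequently $\varphi=\Phi\circ\bp$ for a $1$-Lipschitz surjection $\Phi:\bm_\infty\to\bm_I$.
Let $O_I=\Phi^{-1}(\bm_I\setminus\Gamma)$. This set is open, and $\bp^{-1}(O_I)\subset(a,b)$
because $\varphi(t)\in\Gamma$ for every $t\notin(a,b)$. Finally,
$$m^h(O_I)\geq m^h(\Phi(O_I))=m^h(\bm_I\setminus\Gamma)=m^h(\bm_I),$$
as required.
\end{proof}

\end{document}
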